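\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\mathcal{H}}
\newcommand{\rls}{\mathbb{R}}
\newcommand{\nato}{\mathbb{N}_0}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mi}{Min}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[A short proof for the splitting proximal point algorithm]{A short convergence proof for the splitting proximal point algorithm in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49M27; Secondary: 90C25; 53C23; 60G42}
\keywords{Hadamard space, mean, median, proximal point algorithm, maximal inequality.}

\begin{abstract}
M.~Ba\v{c}\'ak proved that the splitting proximal point algorithm, run in cyclic or in random order, converges to a minimizer of a sum of convex functions on a locally compact Hadamard space. We give a short elementary proof of both statements. They follow from one estimate and, for the random order, from Ville's maximal inequality, which here is a simple induction. The proof needs no martingale convergence theorem, no countable dense set of minimizers and no a priori bound on the step lengths. It also shows that one of the two Lipschitz conditions in the cyclic theorem is superfluous.
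\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\dots,a_N$ be points of a Hadamard space $(\hs,d)$ and let $w_1,\dots,w_N$ be positive weights. The minimizers of
\begin{equation}\label{eq:weighted}
f(x):=\sum_{n=1}^N w_n\, d(x,a_n)^p,\qquad x\in\hs,
\end{equation}
are the \emph{geometric medians} of these points if $p=1$, and their \emph{Fr\'echet mean} if $p=2$. Ba\v{c}\'ak~\cite{bacak} showed how to compute them by the splitting proximal point algorithm (PPA). This method minimizes a sum $f=f_1+\dots+f_N$ of convex functions by applying the resolvents of the summands one at a time, in cyclic or in random order. His main result \cite[Theorems 3.4 and 3.7]{bacak} is that, in a locally compact space and under Lipschitz conditions imposed only along the iterates, both versions converge to a minimizer. We reprove this result in full as Theorems~\ref{thm:cyclic} and~\ref{thm:random}.

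\subsection*{Earlier proofs}
The argument in~\cite{bacak} follows the Euclidean one of Bertsekas~\cite{bertsekas}. For each order, one bounds the step lengths and uses this bound to show that the distance to a fixed minimizer almost decreases. A convergence theorem for almost decreasing sequences then shows that this distance has a limit. For the random order, the theorem required is that of Robbins and Siegmund~\cite{rs} on almost supermartingales. Its exceptional null set depends on the minimizer, whereas the minimizer one wants to use is a cluster point of the random trajectory. One therefore applies it to a countable dense set of minimizers and concludes by approximation.

Ohta and P\'alfia~\cite{op} use the same scheme for the cyclic order in Alexandrov spaces. The extensions of the random order theorem by Ba\v{c}\'ak~\cite{bacak2} and by Pischke~\cite{pischke}, who obtains weak convergence without local compactness, also rest on the Robbins--Siegmund theorem. So does the abstract Hilbert space theory of Combettes and Pesquet~\cite{cp}.

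\subsection*{The present proof}
We make two changes. First, the basic resolvent inequality contains the squared step length with a favourable sign. This term is discarded in~\cite{bacak}. If it is kept, it absorbs the error caused by splitting. No bound on the steps is then needed, the hypothesis that provided this bound in the cyclic case can be dropped, and one lemma serves both orders.

Second, in the random case we never show that the distance to a fixed minimizer converges. We wait until the trajectory first comes very close to \emph{some} minimizer. That minimizer depends only on the finitely many indices drawn so far, and the maximal inequality says that the trajectory will probably stay near it forever. Hence the trajectory is Cauchy. The same inequality shows that the wait is finite. This replaces both the Robbins--Siegmund theorem and the density argument.

Apart from the existence of resolvents, which is needed to define the algorithm, the only result we quote in the proof is the Hopf--Rinow theorem.

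\subsection*{Sources of the ideas}
The individual tools are known. Inequality~\eqref{eq:three} below occurs in the proof of \cite[Lemma 3.2]{bacak}, and summing over a cycle is taken from~\cite{bertsekas,bacak}. Absorbing an error into the squared step is familiar in linear spaces; see for instance~\cite{ad}. Adding the tail of a summable error to a Lyapunov function is standard. Lemma~\ref{lem:ville} is due to Ville~\cite{ville}, and combining recurrence with a trapping estimate is classical in stochastic stability~\cite{kushner,borkar}.

The closest recent work is that of Pischke and Powell~\cite{pp}. They also compare the iterates with a solution chosen from the past, using measurable selection, and obtain rates of convergence under an additional regularity assumption. A quantitative theory under compactness, built on finitary almost supermartingales, is developed in~\cite{npp}. Our contribution is the short route to Ba\v{c}\'ak's theorems, together with the weaker hypothesis in the cyclic case.

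\subsection*{The organization of the paper}
Section~\ref{sec:preli} fixes the notation and proves the maximal inequality. Section~\ref{sec:ppa} contains the two convergence theorems. In Section~\ref{sec:mm} we recover the application to medians and means.

\section{Preliminaries}\label{sec:preli}

\subsection*{Hadamard spaces.}
A \emph{Hadamard space} is a complete geodesic metric space $(\hs,d)$ in which
\begin{equation}\label{eq:cat}
d\bigl(x,(1-t)u+tz\bigr)^2\leq(1-t)\,d(x,u)^2+t\,d(x,z)^2-t(1-t)\,d(u,z)^2
\end{equation}
for all $x,u,z\in\hs$ and $t\in[0,1]$. Here $(1-t)u+tz$ is the point of the geodesic $[u,z]$ at distance $t\,d(u,z)$ from $u$. If $\hs$ is locally compact, its closed balls are compact by the Hopf--Rinow theorem \cite[Proposition I.3.7]{bh}.

A function $h\colon\hs\to(-\infty,\infty]$ is \emph{convex} if it is convex along geodesics, and \emph{proper} if $h\not\equiv\infty$. If $h$ is proper, convex and lower semicontinuous (lsc), then its \emph{resolvent}
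\[
J^h_\lambda(x):=\argmin_{y\in\hs}\Bigl[h(y)+\frac1{2\lambda}d(x,y)^2\Bigr]
\]
exists and is unique for all $x\in\hs$ and $\lambda>0$; see~\cite{jost,mayer}. Clearly $h$ is finite at this point.

\subsection*{The maximal inequality.}
Let $\prob$ be the product of the uniform probability measures on $\Omega:=\{1,\dots,N\}^{\nato}$. A \emph{word} is a finite, possibly empty, sequence $\sigma$ of elements of $\{1,\dots,N\}$. We write $|\sigma|$ for its length and $\sigma n$ for $\sigma$ followed by $n$. The first $k$ terms of a finite or infinite sequence $\omega$ form the word $\omega|k$, and $[\sigma]$ is the set of all $\omega\in\Omega$ that begin with $\sigma$. A function $V$ from words to $[0,\infty)$ is \emph{superharmonic} if $\frac1N\sum_{n=1}^NV(\sigma n)\leq V(\sigma)$ for every $\sigma$.

\begin{lem}[Ville]\label{lem:ville}
If $V$ is superharmonic, $\sigma$ is a word and $a>0$, then
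\[
\prob\bigl(V(\omega|k)>a\text{ for some }k\geq|\sigma|\;\big|\;[\sigma]\bigr)\leq V(\sigma)/a.
\]
\end{lem}
\begin{proof}
Let $p_j(\sigma)$ be the same probability with $k$ restricted to $|\sigma|\leq k\leq|\sigma|+j$. If $V(\sigma)>a$, then $p_j(\sigma)=1<V(\sigma)/a$. Otherwise $p_0(\sigma)=0$ and $p_{j+1}(\sigma)=\frac1N\sum_n p_j(\sigma n)$. Induction on $j$ gives $p_j\leq V/a$ on all words. Now let $j\to\infty$.
\end{proof}

\section{The proximal point algorithm}\label{sec:ppa}

Throughout this section, $(\hs,d)$ is a locally compact Hadamard space, the functions $f_1,\dots,f_N\colon\hs\to(-\infty,\infty]$ are proper, convex and lsc, and $J^n_\lambda:=J^{f_n}_\lambda$. We assume that the set $\mi(f)$ of minimizers of $f:=f_1+\dots+f_N$ is nonempty. We fix $x_0\in\hs$ and positive numbers $\lambda_k$ with
\begin{equation}\label{eq:steps}
\sum_{k=0}^\infty\lambda_k=\infty,\qquad\sum_{k=0}^\infty\lambda_k^2<\infty.
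\end{equation}
Each of the Lipschitz conditions \eqref{eq:lipc} and \eqref{eq:lipr} below forces $f(x_0)<\infty$, so $\min f$ is finite. With $L$ the constant in that condition, we put
\[
g:=f-\min f\geq0,\qquad\tau_k:=2N^4L^2\sum_{j\geq k}\lambda_j^2,
\]
and note that $\tau_k\to0$.

The first lemma will be used with $m=N$ for the cyclic order and with $m=1$ for the random order.

\begin{lem}\label{lem:estimate}
Let $h_1,\dots,h_m$ be proper convex lsc functions on $\hs$ with sum $h$. Let $\lambda,L>0$ and $u_0\in\hs$, put $u_i:=J^{h_i}_\lambda(u_{i-1})$, and assume that
\[
h_i(u_0)-h_i(u_i)\leq L\,d(u_0,u_i),\qquad i=1,\dots,m.
\]
If $s:=\max_i d(u_{i-1},u_i)$ and $h(z)<\infty$, then
\[
d(u_m,z)^2+2\lambda\bigl[h(u_0)-h(z)\bigr]+\tfrac12s^2\leq d(u_0,z)^2+2m^4L^2\lambda^2.
\]
\end{lem}
\begin{proof}
The point $u_i$ minimizes $\varphi:=2\lambda h_i+d(u_{i-1},\cdot)^2$. By convexity and~\eqref{eq:cat},
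\[
\varphi(u_i)\leq\varphi\bigl((1-t)u_i+tz\bigr)\leq(1-t)\varphi(u_i)+t\varphi(z)-t(1-t)\,d(u_i,z)^2
\]
for $t\in(0,1)$. Subtracting $\varphi(u_i)$, dividing by $t$ and letting $t\to0$, we get
\begin{equation}\label{eq:three}
d(u_i,z)^2+2\lambda\bigl[h_i(u_i)-h_i(z)\bigr]+d(u_{i-1},u_i)^2\leq d(u_{i-1},z)^2.
\end{equation}
Since $d(u_0,u_i)\leq ms$, we have $h_i(u_i)\geq h_i(u_0)-mLs$. Summing~\eqref{eq:three} over $i$ therefore gives
\[
d(u_m,z)^2+2\lambda\bigl[h(u_0)-h(z)\bigr]+s^2\leq d(u_0,z)^2+2m^2L\lambda s.
\]
Finally, $2m^2L\lambda s\leq\frac12s^2+2m^4L^2\lambda^2$.
\end{proof}

\begin{lem}\label{lem:cluster}
A bounded sequence $(y_k)\subset\hs$ with $\sum_k\lambda_kg(y_k)<\infty$ has a cluster point in $\mi(f)$.
\end{lem}
\begin{proof}
As $\sum_k\lambda_k=\infty$, we have $g(y_k)\to0$ along a subsequence. By compactness a further subsequence converges, and $g$ vanishes at its limit because $g$ is lsc.
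\end{proof}

\subsection*{Cyclic order version.}

\begin{defi}\label{def:cyclic}
The \emph{cyclic PPA} is the sequence given by
\[
x_{kN+n}:=J^n_{\lambda_k}(x_{kN+n-1}),\qquad k\in\nato,\quad n=1,\dots,N.
\]
\end{defi}

\begin{thm}[Cyclic order]\label{thm:cyclic}
Suppose that, for some $L>0$, the cyclic PPA satisfies
\begin{equation}\label{eq:lipc}
f_n(x_{kN})-f_n(x_{kN+n})\leq L\,d(x_{kN},x_{kN+n})
\end{equation}
for all $k\in\nato$ and $n=1,\dots,N$. Then it converges to a point of $\mi(f)$.
\end{thm}
\begin{proof}
Put $y_k:=x_{kN}$ and let $s_k$ be the length of the longest of the $N$ steps from $y_k$ to $y_{k+1}$. For $z\in\mi(f)$, set $U_z(k):=d(y_k,z)^2+\tau_k$. Lemma~\ref{lem:estimate} says that
\[
U_z(k+1)+2\lambda_kg(y_k)+\tfrac12s_k^2\leq U_z(k).
\]
Thus every $U_z$ is nonincreasing and $(y_k)$ is bounded. Summing over $k$ shows that $\sum_k\lambda_kg(y_k)<\infty$ and $s_k\to0$. Now take for $z$ the cluster point given by Lemma~\ref{lem:cluster}. Then $U_z$ tends to $0$ along a subsequence, and so $U_z(k)\to0$ by monotonicity. Hence $d(x_{kN+n},z)\leq d(y_k,z)+Ns_k\to0$ for each $n=1,\dots,N$.
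\end{proof}

\begin{rem}\label{rem:weaker}
In \cite[Theorem 3.4]{bacak} it is assumed in addition that
\[
f_n(x_{kN+n-1})-f_n(x_{kN+n})\leq L\,d(x_{kN+n-1},x_{kN+n}).
\]
This does not follow from~\eqref{eq:lipc}. Let $f_1,\dots,f_{N-1}$ be Lipschitz, let $f_N$ be $0$ on a closed convex set $C$ and $\infty$ elsewhere, and let $x_0\in C$. Every cycle ends with the projection onto $C$, so~\eqref{eq:lipc} holds. The additional condition fails as soon as $x_{kN+N-1}\notin C$. This happens, for example, if $\hs=\rls$, $N=2$, $f_1(x)=x$, $C=[0,\infty)$ and $x_0=0$. Theorem~\ref{thm:cyclic} therefore also covers such constrained problems.
\end{rem}

\subsection*{Random order version.}

\begin{defi}\label{def:random}
Assign a point $x_\sigma$ to each word $\sigma$ by
\[
x_\emptyset:=x_0,\qquad x_{\sigma n}:=J^n_{\lambda_{|\sigma|}}(x_\sigma).
\]
The \emph{random PPA} is the sequence $x_k(\omega):=x_{\omega|k}$ on $(\Omega,\prob)$. In other words, $x_{k+1}=J^{r_k}_{\lambda_k}(x_k)$, where the indices $r_k(\omega):=\omega_k$ are independent and uniformly distributed.
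\end{defi}

The next statement is \cite[Theorem 3.7]{bacak}. Its hypothesis is the one used there, written in terms of words. Every word has positive probability, so requiring it almost surely is the same as requiring it for all words.

\begin{thm}[Random order]\label{thm:random}
Suppose that, for some $L>0$,
\begin{equation}\label{eq:lipr}
f_n(x_\sigma)-f_n(x_{\sigma n})\leq L\,d(x_\sigma,x_{\sigma n})
\end{equation}
for all words $\sigma$ and $n=1,\dots,N$. Then the random PPA converges almost surely to a point of $\mi(f)$.
\end{thm}
\begin{proof}
For $z\in\mi(f)$, set $U_z(\sigma):=d(x_\sigma,z)^2+\tau_{|\sigma|}$. Apply Lemma~\ref{lem:estimate} with $m=1$, $h_1=f_n$ and $u_0=x_\sigma$, and average over $n$. This gives
\begin{equation}\label{eq:super}
\frac1N\sum_{n=1}^NU_z(\sigma n)+\frac2N\lambda_{|\sigma|}\,g(x_\sigma)\leq U_z(\sigma).
\end{equation}
In particular, every $U_z$ is superharmonic.

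\emph{Step 1: The trajectory comes close to a minimizer.} Fix $z_0\in\mi(f)$. By~\eqref{eq:super}, the function
\[
V(\sigma):=U_{z_0}(\sigma)+\frac2N\sum_{j<|\sigma|}\lambda_j\,g(x_{\sigma|j})
\]
is superharmonic as well. Lemma~\ref{lem:ville}, with the empty word and $a\to\infty$, shows that $\sup_kV(\omega|k)<\infty$ almost surely. By Lemma~\ref{lem:cluster}, the sequence $(x_k)$ almost surely has a cluster point in $\mi(f)$.

\emph{Step 2: It stays close.} Let $\eps>0$, and call a word $\sigma$ \emph{good} if $U_z(\sigma)<\eps^3$ for some $z\in\mi(f)$. By Step~1 and $\tau_k\to0$, almost every $\omega$ begins with a good word. Sorting the $\omega$ by the shortest such word, we partition $\Omega$, up to a null set, into countably many sets $[\sigma]$ with $\sigma$ good.

Take one of these words $\sigma$ and a corresponding $z$. Apply Lemma~\ref{lem:ville} to $U_z$ with $a=\eps^2$. Given $[\sigma]$, with probability at least $1-\eps$ we have $d(x_k,z)\leq\eps$ for all $k\geq|\sigma|$. Summing over the partition, we obtain
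\[
\prob\Bigl(\,\limsup_{j,k\to\infty}d(x_j,x_k)>2\eps\Bigr)\leq\eps.
\]
Since $\eps$ is arbitrary, $(x_k)$ is almost surely Cauchy. It therefore converges to the cluster point found in Step~1.
\end{proof}

\section{Computing medians and means}\label{sec:mm}

Conditions \eqref{eq:lipc} and \eqref{eq:lipr} hold whenever the $f_n$ are Lipschitz on a set containing all possible iterates. This gives the following result, which is \cite[Corollary 3.9]{bacak}.

\begin{cor}
Let $\hs$ be a locally compact Hadamard space and let $(\lambda_k)$ satisfy~\eqref{eq:steps}. Assume either that the $f_n$ are convex and Lipschitz with $\mi(f)\neq\emptyset$, or that $f_n=w_nd(\cdot,a_n)^p$ with $p\geq1$, as in~\eqref{eq:weighted}. Then, from any starting point, the cyclic PPA converges to a minimizer of $f$, and the random PPA does so almost surely.
\end{cor}
\begin{proof}
Only the second case needs an argument. Distance functions are convex \cite[Proposition II.2.2]{bh}, and hence so are the $f_n$ and all balls. The function $f$ is continuous with compact sublevel sets, so it has a minimizer.

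Given $x,y\in\hs$, the point of $[x,a_n]$ at distance $\min\{d(x,y),d(x,a_n)\}$ from $x$ is at least as close as $y$ to both $x$ and $a_n$. Hence $J^n_\lambda(x)\in[x,a_n]$. All iterates thus stay in any ball containing $x_0,a_1,\dots,a_N$, and the $f_n$ are Lipschitz on such a ball.
\end{proof}

Minimizing along $[x,a_n]$ for $x\neq a_n$ gives $J^n_\lambda(x)=(1-t)x+ta_n$, where
\[
t=\min\Bigl\{1,\frac{\lambda w_n}{d(x,a_n)}\Bigr\}\quad\text{if }p=1,
\qquad
t=\frac{2\lambda w_n}{1+2\lambda w_n}\quad\text{if }p=2.
\]
These are the algorithms for medians and means in \cite[Section 4]{bacak}.

\subsection*{Final remarks}
Some probabilistic input is unavoidable in Theorem~\ref{thm:random}. For $\hs=\rls$, $f_1(x)=x$ and $f_2(x)=-x$, the theorem states that the series $\sum_k\pm\lambda_k$ with independent random signs converges almost surely. The textbook proof of this special case uses Kolmogorov's maximal inequality to verify the Cauchy criterion. The argument above shows that the same plan works for the whole theorem.

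\end{document}
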